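\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\XX{\mathbb{X}}
\def\K{\mathcal{K}}
\def\X{\mathcal{X}}
\def\O{\mathcal{O}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\def\e{\varepsilon}
\def\de{\mathrm d}
\def\osc{\mathop{\mathrm{osc}}\nolimits}

\begin{document}

\title{Absence of Bloch waves in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a medium with independent, continuously distributed parameters in
every cell carries no Bloch wave. This holds in any dimension, at any
quasi-momentum and for arbitrarily weak disorder. It applies to the
Schr\"odinger equation at all energies, and to the acoustic, elastic and Maxwell
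equations at all non-zero frequencies. For scalar equations we deduce that the
disorder-averaged wave dies out in time average.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (2020):} 35P05, 35R60, 47B80, 82B44.

\noindent
{\bf Key words:} Bloch waves, random media, virial theorem, embedded
eigenvalues, Loewner kernels.

\section{Introduction}

A Bloch wave of a stationary random medium is a time-harmonic solution which
equals a plane wave times a stationary, square integrable random field.
Such waves diagonalize periodic operators, and they persist in many
quasi-periodic ones (see for example \cite{DiS}). For disordered media it is an
open question whether they exist at all. Benoit and Gloria \cite{BG} construct
approximate Bloch waves for the acoustic operator and leave the existence of
exact ones undecided. In \cite{DGS} and \cite{DS} a Schr\"odinger operator with
stationary potential is decomposed into operators $H_k$ acting on the
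probability space, whose eigenvectors are the Bloch waves. Duerinckx and Shirley
\cite{DS} conjecture that disorder turns these eigenvectors into resonances, so
that no Bloch wave survives. In this paper we prove that Bloch waves do not
exist, for Schr\"odinger and for classical waves, in the standard models built
from independent variables with a density.

To our knowledge, only special cases were understood in dimension $d\geq 2$.
Bloch waves are easily excluded at energies where the Green function decays
exponentially, as in the regimes of \cite{AM}. For Cauchy distributed potentials
the averaged resolvent is explicit \cite{Ll}. At weak disorder, the results of
\cite{DS} and \cite{ESY} describe the attenuation of a wave over long but finite
times, which leaves room for an eigenvalue of small spectral weight. A related
non-existence theorem, for deterministic operators and eigenfunctions that are
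factors of independent variables, follows from \cite{BV}.

Let us explain the difficulty and the method. Suppose that the medium depends
monotonically on independent variables $\omega_j$. The vector field
$A=\sum_j\partial/\partial\omega_j$, familiar from the Wegner estimate \cite{W}
and from spectral averaging \cite{CHM}, then has a positive commutator with the
Hamiltonian, and the virial theorem should forbid eigenvectors. But $A$ does not
act on the probability space, since a shift of all the $\omega_j$ produces a
singular measure. In a box of side $L$, only shifts of order $L^{-d/2}$ keep a
configuration typical. They give a positive term of order $L^{d/2}$, against a
flux of order $L^{d-1}$ through the boundary. As in \cite{AW}, this comparison
is useless for $d\geq 3$.

We show that a Bloch wave would remain under control under shifts of order one,
however large the box. The first step is a theorem of Rellich type in the
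probability space, in which the degree in the Hoeffding decomposition plays the
role of the distance to the origin. It says that the responses of the wave to
local changes of the medium have vanishing Wronskians. It follows that, along a
monotone shift, the Gram kernel of the wave is the Loewner kernel of a scalar
function \cite{Do}. Square integrability in the coupling constant prevents this
function from having poles, an observation in the spirit of \cite{SW}. This
yields a Harnack inequality whose constant does not depend on $L$, and the
positive term becomes of order $L^d$.

Section \ref{secabs} contains the abstract theorem, Section \ref{secapp} its
application to wave equations, and Section \ref{secproof} its proof.

We end with a word on what is not proved. We need the random variables to have a
density and their effect to cover the whole space, so two-valued disorder and
isolated random inclusions are not treated. We exclude eigenvalues, but not
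singular continuous spectrum, and we obtain no rate of decay. In particular the
resonance conjecture of \cite{DS} itself, which concerns the continuation of the
resolvent, is not addressed here.

\section{The abstract setting}\label{secabs}

Scalar products are antilinear in the first argument, and $|j|$ is the maximum
norm on $\Z^d$. The letter $c$ stands for finite constants whose value may vary.

Let $\K$ be a separable Hilbert space and let $\X$ be a linear subspace of
$\K^{\Z^d}$, closed in the product topology. An element $u=(u_j)$ of $\X$ should
be thought of as a field, and $u_j$ as its restriction to a neighbourhood of
$j$, together with its derivatives. We fix an integer $r\geq1$ and set
$\osc_j\chi:=\max_{|i-j|\leq r}|\chi_i-\chi_j|$ for $\chi:\Z^d\to\R$.

Let $\rho$ be a lower semicontinuous probability density on $\R^n$ with compact
support. Piecewise continuous densities, such as the uniform one, are of this
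kind after a change on a null set. The set $\O:=\{\rho>0\}$ is open. We endow
$\Omega:=\O^{\Z^d}$ with the product measure and with the shifts
$(\tau_j\omega)_i=\omega_{i+j}$. Let $\Xi$ be any further probability space with
a measure preserving action of $\Z^d$, also written $\tau_j$. It describes a
background medium and may be a single point. The expectation on the product
$\Omega\times\Xi$ is denoted by $\E$.

A medium is a uniformly bounded, strongly measurable family of self-adjoint
operators $b_j(v,\xi)$ in $\K$, where $j\in\Z^d$, $v\in\O$ and $\xi\in\Xi$.
We write $b_j$ for $b_j(\omega_j,\xi)$. A field $u\in\X$ is a \emph{solution}
for $(\omega,\xi)$ if
\begin{equation}\label{eq}
\sum_j\langle\varphi_j,b_ju_j\rangle=0
\quad\hbox{for all finitely supported }\varphi\in\X .
\end{equation}
We make three hypotheses, with constants independent of $j$, $\chi$, $\omega$
and $\xi$.

\begin{itemize}
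\item[(H1)] For each finitely supported $\chi:\Z^d\to[0,1]$ there are operators
$R^\chi_j$ in $\K$ with $\|R_j^\chi\|\leq c\osc_j\chi$ such that
$M_\chi u:=(\chi_ju_j+R^\chi_ju_j)_j$ belongs to $\X$ for all $u\in\X$.
\item[(H2)] There are $\nu\in\R^n\setminus\{0\}$ and a bounded operator $W\geq0$
such that $b_j(v+t\nu,\xi)=b_j(v,\xi)+tW$ whenever $v$ and $v+t\nu$ lie in $\O$.
\item[(H3)] Every solution satisfies
$\|u_j\|^2\leq c\sum_{|i-j|\leq r}\langle u_i,Wu_i\rangle$.
\end{itemize}
The first one says that fields can be cut off, and the second one identifies the
commutator $W$. The third one asks for strict positivity of $W$, but only on
solutions.

\begin{Definition}
A Bloch wave with quasi-momentum $k\in\R^d$ is a measurable map
$\psi:\Omega\times\Xi\to\X$ which is almost surely a solution and satisfies
\begin{equation*}
\psi_j(\omega,\xi)=e^{ik\cdot j}\,\psi_0(\tau_j\omega,\tau_j\xi)\quad
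\hbox{a.s. for all }j,\qquad \E\|\psi_0\|^2<\infty .
\end{equation*}
\end{Definition}

\begin{Theorem}\label{main}
If {\rm (H1)}, {\rm (H2)} and {\rm (H3)} hold, then every Bloch wave vanishes
almost surely.
\end{Theorem}

\section{Application to wave equations}\label{secapp}

Let $\XX$ be $\R^d$ or $\Z^d$, and let $Q:=[0,1)^d\cap\XX$. On $\R^d$, let
$D=\sum_l\Gamma_l\partial_l$ be any first order operator with constant, possibly
rectangular, matrices $\Gamma_l$. On $\Z^d$, let $Du(x)=(u(x+e_l)-u(x))_{l\leq d}$
and read integrals as sums. We consider weak solutions, with
$u,Du\in L^2_{\rm loc}$, of
\begin{equation}\label{wave}
D^*a\,Du+Vu=\lambda\,m\,u ,\qquad\lambda\in\R .
\end{equation}
The coefficients $a$, $V$, $m$ are measurable Hermitian matrix functions of
$(x,\omega,\xi)$. They are bounded, and $a$ and $m$ are positive definite, all
uniformly in $(x,\omega,\xi)$.

We call a coefficient \emph{disordered} if it has the form
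\begin{equation*}
w_0(x,\xi)+\sum_{j\in\Z^d}\sum_{\alpha=1}^n\omega_j^\alpha\,w_\alpha(x-j),
\end{equation*}
where the $w_\alpha$ are bounded and Hermitian, $w_1,\dots,w_n$ have compact
support, and $w:=w_1+\dots+w_n$ satisfies the covering condition
\begin{equation}\label{cover}
w\geq0\qquad\hbox{and}\qquad\sum_jw(x-j)\geq\delta\quad\hbox{for some }\delta>0 .
\end{equation}
No lower bound is imposed on $\delta$ or on the width of $\rho$.

\begin{Theorem}\label{appl}
Assume that two of the coefficients depend only on $(x,\xi)$, and that one of
the following holds:
\begin{itemize}
\item[{\rm (i)}] $V$ is disordered,
\item[{\rm (ii)}] $m$ is disordered and $\lambda\neq0$,
\item[{\rm (iii)}] $a$ is disordered, $V=0$ and $\lambda\neq0$.
\end{itemize}
Let $k\in\R^d$ and let $u$ be almost surely a solution of \eqref{wave} with
\begin{equation}\label{cov}
u(x+j,\omega,\xi)=e^{ik\cdot j}u(x,\tau_j\omega,\tau_j\xi)\quad(j\in\Z^d),
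\qquad\E\int_Q|u|^2<\infty .
\end{equation}
Then $u=0$.
\end{Theorem}

On the lattice, the three cases contain the Anderson model, the harmonic crystal
with random masses and the random conductance model. In the continuum they
contain alloy-type Schr\"odinger operators and the acoustic equation in a random
checkerboard ($D=\nabla$), Maxwell's equations with a random permittivity
($D=\mathrm{curl}$), and linear elasticity ($D$ the symmetric gradient).
The value $\lambda=0$ must be left out for classical waves, since constants are
then solutions. Since $\Xi$ is arbitrary, the theorem also shows that the Bloch
waves of a quasi-periodic medium are destroyed by any amount of such disorder.

To state the spectral and dynamical consequences, we take $u$ scalar, $D$ the
gradient, $m=1$, $\Xi$ a point, and a $\Z^d$-periodic background. We set
$H_\omega:=D^*aD+V$. Let $\H_k$ be the Hilbert space of all functions satisfying
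\eqref{cov}, with squared norm $\E\int_Q|u|^2$. Let $H_k$ be the self-adjoint
operator in $\H_k$ defined by the closed form
$\E\int_Q(\langle Du,aDu\rangle+V|u|^2)$. These are the analogues for our models
of the fibered operators of \cite{DGS,DS}. Finally, let
$U_\omega(t):=e^{-itH_\omega}$ in case (i) and
$U_\omega(t):=\cos(t\sqrt{H_\omega})$ in case (iii).

\begin{Corollary}\label{coro}
In case {\rm (i)}, no operator $H_k$ has an eigenvalue. In case {\rm (iii)}, the
only eigenvectors are the constants, which occur for $k\in2\pi\Z^d$. In both
cases one has, for every $f\in L^2(\XX)$,
\begin{equation}\label{ext}
\lim_{T\to\infty}\frac1T\int_0^T\big\|\E\,U_\omega(t)f\big\|^2\,\de t=0 .
\end{equation}
In case {\rm (i)} on $\Z^d$, the convergence is uniform over $\|f\|\leq1$.
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{appl}]
(a) Choose an integer $r_0$ such that $P:=[-r_0,r_0]^d\cap\XX$ contains $Q$ and
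the supports of $w_1,\dots,w_n$. Let $\K$ be the space of square integrable
vector functions on $P$ of the appropriate size, and associate with $u$ the
sequence $u_j:=(u,Du)(j+\cdot)|_P$. These sequences form the space $\X$, which
is closed because $D$ is closed.

The sesquilinear form of $D^*aD+V-\lambda m$ is a sum over $j$ of two terms: the
contribution of the background on $j+Q$, and the term linear in $\omega_j$,
which lives on $j+P$. Their sum defines $b_j$. In case (ii) we multiply all the
$b_j$ by $-\mathrm{sgn}\,\lambda$. Then \eqref{wave} is equivalent to
\eqref{eq}, and (H2) holds with $\nu=(1,\dots,1)$. The form
$\langle u_j,Wu_j\rangle$ equals
\begin{equation*}
\int\langle u,w(\cdot-j)u\rangle,\qquad
|\lambda|\int\langle u,w(\cdot-j)u\rangle,\qquad
\int\langle Du,w(\cdot-j)Du\rangle
\end{equation*}
in the three cases respectively. For $r>r_0$, (H1) follows from the Leibniz
rule, with $M_\chi$ the multiplication by $\chi$ on $\Z^d$, and by the piecewise
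multilinear interpolation of $\chi$ on $\R^d$.

(b) The operator $W$ controls only one of $u$ and $Du$. The other one is
recovered by adding a multiple of the equation, a device also used for
commutators in \cite{R}. On $\R^d$, let $\theta$ be a smooth cut-off equal to
$1$ on $j+P$, with support $\Theta$ in the $1$-neighbourhood of this cube.
Testing \eqref{wave} with $\theta^2u$ gives
\begin{equation*}
\Big|\int\theta^2\big(\langle Du,aDu\rangle+\langle u,(V-\lambda m)u\rangle\big)\Big|
\leq c\int_\Theta\theta\,|u|\,|Du| .
\end{equation*}
In all cases this implies $\|\theta Du\|\leq c\|u\|_{L^2(\Theta)}$. In case
(iii) it also implies $\|\theta u\|\leq c\|Du\|_{L^2(\Theta)}$. On $\Z^d$ the
corresponding bounds follow at once from the definition of $D$ and from the
equation. Together with \eqref{cover} they give (H3), provided $r$ is large
enough. The first bound also shows that \eqref{cov} implies
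$\E\|u_0\|_\K^2<\infty$. Thus $(u_j)$ is a Bloch wave, and Theorem \ref{main}
applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
(a) For $g\in L^2(\XX\times\Omega)$ with compact support in $x$, set
\begin{equation*}
\widehat g_k(x,\omega):=\sum_je^{-ik\cdot j}g(x+j,\tau_{-j}\omega).
\end{equation*}
By Parseval's identity this extends to a unitary map onto the direct integral of
the spaces $\H_k$ over $k\in[0,2\pi)^d$, with normalized measure. It commutes
with $D$, with the coefficients and with $\E$. Hence it transforms $H_\omega$
into the direct integral of the $H_k$.

For $u\in\H_k$ one has $\E\int_Q\overline{\widehat g_k}\,u=\E\int_\XX\overline g\,u$,
and similarly for the forms. Taking $g=\varphi(x)F(\omega)$, with $\varphi$ a
test function and $F$ bounded, we see that an eigenvector of $H_k$ solves
\eqref{wave} almost surely. Theorem \ref{appl} leaves only the case (iii) with
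$\lambda=0$. There $Du=0$, so $u$ depends on $\omega$ only and is an
eigenfunction of the shifts. As the shifts are mixing, $u$ is constant and
$k\in2\pi\Z^d$.

(b) We use the RAGE theorem \cite[Sec.~XI.17]{RS}: if $B$ is self-adjoint
without eigenvalues, $K$ is bounded and $K(B+i)^{-1}$ is compact, then
$T^{-1}\int_0^T\|Ke^{\pm itB}g\|^2\de t\to0$ for every $g$. It applies with
$K=\E$ and $B=H_k$ or $B=\sqrt{H_k}$, because $\E$ maps the form domain of $H_k$
boundedly into $H^1(Q)$, and has rank one on the lattice. Dominated convergence
in $k$ gives \eqref{ext}.

(c) In case (i) on $\Z^d$, the operator $\E\,U_\omega(t)$ is the Fourier
multiplier with symbol $\int e^{-itE}\de\mu_k(E)$, where $\mu_k$ is the spectral
measure of $H_k$ in the vector $e^{ik\cdot x}$. Inserting the weight
$e^{1-t/T}$, we bound the average in \eqref{ext} by $e\|f\|^2\sup_kI_T(k)$, where
\begin{equation*}
I_T(k):=\iint\frac{\de\mu_k(E)\,\de\mu_k(E')}{1+T^2(E-E')^2}.
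\end{equation*}
If $\H_k$ is identified with $L^2(\Omega)$ by evaluation at $x=0$, then $H_k$ is
norm continuous in $k$. So $I_T$ is continuous on the torus. Since no $\mu_k$
has an atom, $I_T$ decreases to $0$ at every point, and Dini's theorem concludes
the proof.
\end{proof}

\section{Proof of the main theorem}\label{secproof}

Throughout this section $\psi$ is a Bloch wave. For a finite set
$\Lambda\subset\Z^d$ we write $(\omega,\xi)=(v,\zeta)$, where
$v=\omega|_\Lambda$ and $\zeta$ collects all other variables. We denote by
$\E_\Lambda$ the integration over $v$, and by $\E_j$ the integration over
$\omega_j$. When $\zeta$ is fixed we omit it from the notation.

\begin{Lemma}\label{wronski}
Let $\Lambda$ be finite. For almost every $\zeta$ there are a set
$\G\subset\O^\Lambda$ of full measure and a function $\Phi:\G\to\C$ such that,
for all $v,v'\in\G$,
\begin{equation}\label{cocycle}
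\sum_{j\in\Lambda}\big\langle\psi_j(v),\big(b_j(v'_j)-b_j(v_j)\big)\psi_j(v')\big\rangle
=\Phi(v')-\Phi(v).
\end{equation}
\end{Lemma}

\begin{proof}
(a) Let $f$ be a bounded real function of $v$ with $\E_\Lambda f=0$, and set
\begin{equation*}
u_j:=\E_\Lambda[f\psi_j],\qquad y_j:=\E_\Lambda[f\,b_j\psi_j].
\end{equation*}
These are square integrable functions of $\zeta$, and $y_j=b_ju_j$ for
$j\notin\Lambda$. Since $\X$ is closed, $u\in\X$ almost surely. By \eqref{eq},
almost surely
\begin{equation}\label{eqy}
\sum_j\langle\varphi_j,y_j\rangle=0\quad\hbox{for all finitely supported }\varphi\in\X .
\end{equation}
Let $u'$ and $y'$ be defined in the same way from a second function $f'$. We
shall prove that
\begin{equation}\label{iso}
\sum_{j\in\Lambda}\big(\langle u_j,y'_j\rangle-\langle y_j,u'_j\rangle\big)=0
\quad\hbox{almost surely}.
\end{equation}
It suffices to show that the left-hand side is orthogonal to every bounded real
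function $F$ of $\xi$ and of $(\omega_j)_{j\in\Lambda'\setminus\Lambda}$, where
$\Lambda'\supset\Lambda$ is finite. We fix $F$ and $\Lambda'$.

(b) In this step and the next, norms are those of $L^2(\Omega\times\Xi;\K)$.
This space is the orthogonal sum of the ranges of the projections
\begin{equation*}
\Pi_S:=\prod_{i\in S}(1-\E_i)\prod_{i\notin S}\E_i,\qquad S\subset\Z^d\hbox{ finite}.
\end{equation*}
This is the Hoeffding decomposition, see \cite[Ch.~8]{O}. For $0<p\leq1/2$ we
introduce the noise operator
\begin{equation*}
Z:=\prod_{j\notin\Lambda'}Z_j=\sum_S(1-p)^{|S\setminus\Lambda'|}\Pi_S,
\qquad Z_j:=1-p+p\,\E_j .
\end{equation*}
It is a positive contraction which commutes with $F$, $f$ and $\E_\Lambda$, and
it tends strongly to $1$ as $p\to0$.

Set $a_S:=\|\Pi_S\psi_0\|^2$, so that $\sum_Sa_S<\infty$. The covariance of
$\psi$ gives $\|\Pi_{S+j}\psi_j\|^2=a_S$. Because $f$ has mean zero,
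\begin{equation*}
\|Z^{1/2}u_j\|^2\leq\|f\|^2_\infty\,\|Z^{1/2}(1-\E_\Lambda)\psi_j\|^2
\leq2^{|\Lambda'|}\|f\|^2_\infty\sum_{S:\,(S+j)\cap\Lambda\neq\emptyset}(1-p)^{|S|}a_S .
\end{equation*}
A given $S$ appears for at most $|\Lambda||S|$ values of $j$. Therefore
\begin{equation}\label{noise}
p\sum_j\|Z^{1/2}u_j\|^2\leq c\sum_Sp\,|S|\,(1-p)^{|S|}a_S .
\end{equation}
As $p|S|(1-p)^{|S|}\leq1$, the right-hand side is finite and tends to $0$ with
$p$, by dominated convergence. The same holds for $u'$.

(c) The fields $Zu=(Zu_j)_j$ and $Zu'$ belong almost surely to $\X$, again
because $\X$ is closed. We use \eqref{eqy} for $y'$ with $\varphi=M_\chi Zu$,
and for $y$ with $\varphi=M_\chi Zu'$. This gives
\begin{equation}\label{green}
\sum_j\E\,F\Big(\big\langle(\chi_j+R_j^\chi)Zu_j,y'_j\big\rangle
-\big\langle y_j,(\chi_j+R_j^\chi)Zu'_j\big\rangle\Big)=0 .
\end{equation}
For $j\notin\Lambda'$ write $Z=Z^{(j)}Z_j$. The operator $Z^{(j)}$ does not act
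on $\omega_j$, so it commutes with $b_j$, as well as with $Z_j$, $F$ and
$R_j^\chi$. Moreover $0\leq Z^{(j)}\leq2Z$. Letting one square root of $Z^{(j)}$
act on each side of the scalar products, we bound the $j$-th term of
\eqref{green} by $c\|Z^{1/2}u_j\|\|Z^{1/2}u'_j\|$, uniformly in $\chi$. This is
summable by \eqref{noise}. We take for $\chi$ the indicator function of a box
and let the box increase to $\Z^d$, which yields
\begin{equation}\label{green2}
\sum_{j\in\Lambda}\E\,F\big(\langle Zu_j,y'_j\rangle-\langle y_j,Zu'_j\rangle\big)
=-\sum_{j\notin\Lambda}\E\,F\big\langle u_j,[Z,b_j]u'_j\big\rangle .
\end{equation}
The commutator vanishes for $j\in\Lambda'\setminus\Lambda$, and it equals
$p\,Z^{(j)}[\E_j,b_j]$ for $j\notin\Lambda'$. Hence the right-hand side of
\eqref{green2} is bounded by
\begin{equation*}
c\,p\sum_j\|Z^{1/2}u_j\|\,\|Z^{1/2}u'_j\| ,
\end{equation*}
which tends to $0$ with $p$ by \eqref{noise}. Passing to the limit in the finite
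sum on the left, we obtain \eqref{iso}.

(d) Choose a countable family of functions $f$ as in (a), dense among the real
square integrable functions of mean zero. Fix $\zeta$ such that \eqref{iso}
holds for all pairs from this family, and such that
\begin{equation*}
J(v):=\big((\psi_j(v))_{j\in\Lambda},\,(b_j(v_j)\psi_j(v))_{j\in\Lambda}\big)
\in\K^\Lambda\oplus\K^\Lambda
\end{equation*}
is square integrable in $v$. Set
$\sigma\big((x,y),(x',y')\big):=\langle x,y'\rangle-\langle y,x'\rangle$. The
left-hand side of \eqref{cocycle} is $\sigma(J(v),J(v'))$.

By \eqref{iso}, $\sigma$ vanishes on $\L\times\L$, where $\L$ is the closed
linear span of the vectors $\E_\Lambda[fJ]$. The component of $J$ orthogonal to
$\L$ is annihilated by every $f$, so it is almost everywhere constant. Hence,
with $\bar J:=\E_\Lambda J$, one has $J(v)-\bar J\in\L$ for all $v$ in a set
$\G$ of full measure. For $v,v'\in\G$ this gives
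\begin{equation*}
\sigma(J(v),J(v'))=\sigma(\bar J,J(v'))+\sigma(J(v),\bar J)-\sigma(\bar J,\bar J).
\end{equation*}
The left-hand side vanishes for $v'=v$. Thus \eqref{cocycle} holds with
$\Phi(v):=\sigma(\bar J,J(v))$.
\end{proof}

The next lemma is an elementary version of the regularity of functions with a
positive Loewner kernel \cite{Do}. What matters is that its constants are
absolute.

\begin{Lemma}\label{harnack}
Let $G\subset(-\e,\e)$ have full measure and let $h$ be a square integrable
function on $G$ with values in a separable Hilbert space. Assume that, for some
$\Phi:G\to\C$,
\begin{equation}\label{loewner}
\Phi(s)-\Phi(t)=(s-t)\langle h(t),h(s)\rangle\quad\hbox{for all }s,t\in G .
\end{equation}
If $0\in G$ is a Lebesgue point of $g:=\|h\|^2$, then for almost every
$t\in(0,\e/2)$
\begin{equation}\label{har}
\|h(t)\|\leq e\,\|h(0)\|\qquad\hbox{and}\qquad
\langle h(0),h(t)\rangle\geq e^{-2}\|h(0)\|^2 .
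\end{equation}
\end{Lemma}

\begin{proof}
(a) By \eqref{loewner}, $\Phi$ is square integrable. Its difference quotients
$\langle h(t),h(t+\delta)\rangle$ converge to $g$ in $L^1_{\rm loc}$ as
$\delta\to0$. So $\Phi$ agrees almost everywhere with a primitive $\widetilde\Phi$
of $g$. For any $t\in G$ and almost every $s$ one has
$|\widetilde\Phi(s)-\Phi(t)|\leq|s-t|\,\|h(t)\|\,\|h(s)\|$. Since
$s\mapsto|s-t|^{-1}$ is not square integrable, this forces
$\Phi(t)=\widetilde\Phi(t)$. Consequently
\begin{equation}\label{prim}
\int_t^sg=(s-t)\langle h(t),h(s)\rangle\quad\hbox{for all }s,t\in G .
\end{equation}

(b) Fix $t\in G$ with $|t|\leq\e/2$, and one of the two signs. For
$0<\delta\leq\e/2$ set $M(\delta):=\int_0^\delta g(t\pm s)\,\de s$. By
\eqref{prim} and the Cauchy--Schwarz inequality,
$M(\delta)^2\leq\delta^2g(t)M'(\delta)$ almost everywhere. If $M(\delta)>0$, we
integrate this Riccati inequality from $\delta$ to $\e/2$ and find
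\begin{equation*}
\frac{g(t)}{M(\delta)}\geq\frac{g(t)}{M(\delta)}-\frac{g(t)}{M(\e/2)}
\geq\frac1\delta-\frac2\e .
\end{equation*}
In any case, for $\delta<\e/2$,
\begin{equation}\label{super}
\frac1\delta\int_0^\delta g(t\pm s)\,\de s\leq\frac{g(t)}{1-2\delta/\e}.
\end{equation}

(c) The inequalities \eqref{super} are linear in $g$. They are therefore
inherited, for $|t|<\e/2-\eta$, by the convolution $g_\eta$ of $g$ with a
non-negative mollifier supported in $[-\eta,\eta]$. Expanding them at $\delta=0$
gives $|g_\eta'|\leq4g_\eta/\e$, hence
$e^{-2}g_\eta(0)\leq g_\eta(t)\leq e^2g_\eta(0)$. Letting $\eta\to0$, we get
$e^{-2}g(0)\leq g(t)\leq e^2g(0)$ for almost every $|t|<\e/2$. Together with
\eqref{prim} this proves \eqref{har}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Call a site $j$ \emph{good} if $\omega_j+t\nu\in\O$ for all $|t|\leq\e$, and
\emph{bad} otherwise. Since $\O$ is open, the probability $q$ of being bad tends
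to $0$ with $\e$. We fix $\e>0$ so small that $(8r+1)^dq\leq1/2$. From now on
constants may depend on $\e$, but not on the large parameter $L$. Let
$\Lambda_L:=\{j\in\Z^d:|j|\leq L\}$, let $\Lambda:=\Lambda_L$, and let $\Gamma$
be the set of good sites in $\Lambda$.

We shift all these sites at once. Set $v(t):=v+t\nu\mathbf 1_\Gamma$ and
\begin{equation*}
h(t):=\big(W^{1/2}\psi_j(v(t))\big)_{j\in\Gamma},\qquad|t|\leq\e .
\end{equation*}
Let us check that Lemma \ref{harnack} applies almost surely. The density of $v$
is lower semicontinuous and positive on $\O^\Lambda$, so it is locally bounded
below there. For almost every $\zeta$, the functions $\psi_j$ are therefore
locally square integrable on $\O^\Lambda$ for the Lebesgue measure, and the set
$\G$ of Lemma \ref{wronski} has full Lebesgue measure. We may also assume that
$\psi(v)$ is a solution for all $v\in\G$.

We now apply Fubini's theorem along each of the finitely many possible
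directions $\nu\mathbf 1_\Gamma$. For almost every $v$, it shows that $v\in\G$,
that $v(t)\in\G$ for almost every $|t|<\e$, that $h$ is square integrable on
$(-\e,\e)$, and that $0$ is a Lebesgue point of $\|h\|^2$. By (H2), the identity
\eqref{cocycle} for the pair $v(t),v(s)$ is exactly \eqref{loewner}. Hence we
can choose $t\in(\e/4,\e/2)$ such that \eqref{har} holds and
$\psi':=\psi(v(t))$ is a solution for the shifted medium.

(b) Next we construct a cut-off which is constant near the bad sites. Link two
bad sites if their distance is at most $4r$, and call the connected components
clusters. Let $\mathcal E_L$ be the event that every cluster meeting
$\Lambda_{2L}$ has diameter at most $L^{1/4}$. If $\mathcal E_L$ fails, there is
a chain of at least $L^{1/4}/(8r)$ distinct linked bad sites starting in
$\Lambda_{2L}$. By the choice of $q$, this has probability at most
$(4L+1)^d\,2^{-L^{1/4}/(8r)}$, which tends to $0$.

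Let $\chi^0:\Z^d\to[0,1]$ be equal to $1$ on $\Lambda_{L-2\sqrt L}$ and to $0$
outside $\Lambda_{L-\sqrt L}$, with Lipschitz constant $L^{-1/2}$. The
$2r$-neighbourhoods of distinct clusters are disjoint. On each of them we replace
$\chi^0$ by its value at one point of the cluster, and we call the result $\chi$.
On $\mathcal E_L$, and for $L$ large, $\chi$ equals $1$ on $\Lambda_{L-3\sqrt L}$
and $0$ outside $\Lambda_{L-2r}$. Moreover $\osc_j\chi\leq cL^{-1/4}$, and
$\osc_j\chi=0$ unless all sites within distance $r$ of $j$ belong to $\Gamma$.
By (H3), the last property implies
\begin{equation}\label{obs}
\sum_{j:\,\osc_j\chi\neq0}\|\psi'_j\|^2\leq c\,\|h(t)\|^2 .
\end{equation}

(c) We test the equation for $\psi'$ with $M_\chi\psi$, test the equation for
$\psi$ with $M_\chi\psi'$, and subtract. By (H1), (H2) and \eqref{obs},
\begin{align*}
t\,\Big|\sum_{j\in\Gamma}\chi_j\langle\psi_j,W\psi'_j\rangle\Big|
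&\leq c\sum_j\osc_j\chi\;\|\psi_j\|\,\|\psi'_j\|\\
&\leq c\,L^{-1/4}\Big(\sum_{j\in\Lambda}\|\psi_j\|^2\Big)^{1/2}\|h(t)\| .
\end{align*}
With $\Delta:=\Lambda\setminus\Lambda_{L-3\sqrt L}$ one also has
\begin{equation*}
\Big|\sum_{j\in\Gamma}(1-\chi_j)\langle\psi_j,W\psi'_j\rangle\Big|
\leq c\Big(\sum_{j\in\Delta}\|\psi_j\|^2\Big)^{1/2}\|h(t)\| .
\end{equation*}
The two sums on the left add up to $\langle h(0),h(t)\rangle$. Using both
inequalities in \eqref{har} and $t>\e/4$, we conclude that almost surely on
$\mathcal E_L$
\begin{equation}\label{final}
\sum_{j\in\Gamma}\langle\psi_j,W\psi_j\rangle=\|h(0)\|^2
\leq c\,L^{-1/2}\sum_{j\in\Lambda}\|\psi_j\|^2+c\sum_{j\in\Delta}\|\psi_j\|^2 .
\end{equation}

(d) Only the unshifted medium appears in \eqref{final}, and the expectation of
its right-hand side is $O(L^{d-1/2})$. The random variables
$X_j:=\mathbf 1_{\{j\ {\rm good}\}}\langle\psi_j,W\psi_j\rangle$ are integrable
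and identically distributed. Since the probability of $\mathcal E_L$ tends to
$1$, it follows that $\E[X_j\mathbf 1_{\mathcal E_L}]\to\E X_0$ uniformly in $j$.
We take the expectation of \eqref{final} on $\mathcal E_L$, divide by
$|\Lambda|$ and let $L\to\infty$. This gives $\E X_0=0$. As $\e$ can be
arbitrarily small, $\langle\psi_0,W\psi_0\rangle=0$ almost surely. By covariance
the same is true at every site, and (H3) yields $\psi=0$.
\end{proof}

\end{document}
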